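\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\codim}{\operatorname{codim}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\Pgros{\mathbb{P}}
\def\calA{\mathcal{A}}
\def\calF{\mathcal{F}}
\def\calN{\mathcal{N}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calU{\mathcal{U}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\calZ{\mathcal{Z}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conj}{Conjecture}

\title{The Gerstenhaber problem for polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

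\begin{document}
\maketitle

\begin{abstract}
Let $\calV$ be a linear space of $n$-by-$n$ matrices over an arbitrary field, and assume that $\calV$ satisfies a polynomial identity of degree $k$. We prove that some subspace of codimension at most $(k-1)n$ in $\calV$ is strictly block-triangular with $k$ blocks, up to similarity. No assumption is made on $\dim\calV$, and the order of magnitude $kn$ is optimal. As an application, for every homogeneous identity and all large $n$, we determine the greatest dimension of a space that satisfies it, and we classify the spaces with that dimension. For large $n$, this extends theorems of Schur and Gerstenhaber to all homogeneous identities.

In particular, spaces of nilpotent matrices with bounded nilindex are triangularizable up to codimension $O(n)$. We show that this fails without a bound on the nilindex: a codimension of order $n\log n$ can be necessary, whereas $2n^{5/3}$ is sufficient if the field has at least $n$ elements. The codimension bounds carry over to symmetric, alternating and Hermitian endomorphisms, with totally singular flags.
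\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $\F$ be a field and $V$ be an $\F$-vector space with finite dimension $n$. By a theorem of Gerstenhaber \cite{G1}, extended to all fields by Serezhkin \cite{Ser}, a linear space of nilpotent endomorphisms of $V$ has dimension at most $\binom n2$, and it is triangularizable if equality holds. There are counterparts for Lie algebras \cite{MR,DKK}. In \cite{dSP1,dSP2}, de Seguins Pazzis considers endomorphisms that are symmetric, alternating or Hermitian with respect to a form, and the extremal spaces that he finds again come from flags.

Below the maximal dimension, flags no longer describe all nilpotent spaces. The matrices
$$\begin{bmatrix}0&\alpha&0\\-\beta&0&\alpha\\0&\beta&0\end{bmatrix},\qquad (\alpha,\beta)\in\F^2,$$
have cube zero and no common non-trivial invariant subspace, and irreducible nilpotent spaces exist for all $n\geq3$ \cite{MOR}. So the Nagata--Higman theorem \cite{Hig}, by which an algebra of bounded nilindex is nilpotent in characteristic $0$, is false for linear spaces. We shall measure how much of a space must be discarded for a flag to appear.

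The natural setting for this question is wider than nilpotency. A linear subspace $\calV$ of $\End(V)$ \textbf{satisfies the identity} $p$ when $p\in\F\langle X_1,\dots,X_m\rangle$ is a non-zero polynomial in non-commuting variables and
$$\forall (u_1,\dots,u_m)\in\calV^m,\quad p(u_1,\dots,u_m)=0.$$
The space $\calV$ is not assumed to be stable under any product, and it may well generate the algebra $\End(V)$. The first of our three questions concerns all such spaces, and the other two are Gerstenhaber's.
\begin{itemize}
\item How close to being triangular is an arbitrary space that satisfies $p$?
\item How large can the dimension of such a space be?
\item Which spaces reach that dimension?
\end{itemize}

The maximal dimension is known for several particular identities, by methods that are specific to each of them. The case $p=XY-YX$ is due to Schur \cite{Schur} and Jacobson \cite{Jac}. The case $p=X^k$ is due to Gerstenhaber \cite{G4} for large enough fields; see also \cite{BC}. For iterated commutators, it was found by Szigeti, van den Berg, van Wyk and Ziembowski \cite{SBWZ} when $\calV$ is an associative subalgebra. As for the first question, Mathes, Omladi\v{c} and Radjavi \cite{MOR} proved that spaces of square-zero matrices are triangularizable, and so are nilpotent spaces that are spanned by matrices of rank $1$.

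\subsection{Examples}\label{examples}

A \textbf{$k$-step flag} of $V$ is a sequence $\calF$ of subspaces $\{0\}=F_0\subset F_1\subset\cdots\subset F_k=V$, in which equalities are allowed. Its \textbf{block sizes} are the integers $n_i:=\dim (F_i/F_{i-1})$. It is \textbf{balanced} when any two of them differ by at most $1$. Set
$$\calN_\calF:=\bigl\{u\in\End(V):\ \forall i\in\lcro1,k\rcro,\ u(F_i)\subset F_{i-1}\bigr\}.$$
Every product of $k$ elements of $\calN_\calF$ is zero, so this space satisfies all the homogeneous identities of degree $k$. We have
\begin{equation}\label{dimN}
\dim\calN_\calF=q_k(n)-\frac12\sum_{i=1}^k\Bigl(n_i-\frac nk\Bigr)^2,\quad\text{where}\quad q_k(n):=\Bigl(1-\frac1k\Bigr)\frac{n^2}{2}.
\end{equation}
The greatest value of this dimension is the Tur\'an number $t_k(n)$. It is reached exactly for balanced flags, and $q_k(n)-\frac k8\leq t_k(n)\leq q_k(n)$.

Scalar diagonal blocks can sometimes be added. For a linear subspace $H$ of $\F^k$, set
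$$\calT_{\calF,H}:=\bigl\{u\in\End(V):\ \exists h\in H,\ \forall i\in\lcro1,k\rcro,\ (u-h_i\operatorname{id})(F_i)\subset F_{i-1}\bigr\}.$$
If no block size is zero, this space has dimension $\dim\calN_\calF+\dim H$. Let $p\neq0$ be homogeneous of degree $k\geq2$. We call $H$ \textbf{$p$-admissible} when $\calT_{\calF,H}$ satisfies $p$ for every $k$-step flag $\calF$ of every finite-dimensional space, and we denote by $a(p)$ the greatest dimension of such an $H$. This is an integer of $\lcro0,k\rcro$ that does not involve $n$.

Clearly $a(X^k)=0$. For the iterated commutator $[X_1,[X_2,\dots,[X_{k-1},X_k]]]$ and for the Engel polynomial $(\operatorname{ad}X)^{k-1}(Y)$, we have $a(p)=1$. Indeed, the line spanned by $(1,\dots,1)$ is admissible, whereas $\operatorname{ad}D$ has a non-zero eigenvalue on the strictly upper-triangular matrices whenever $D$ is diagonal and non-scalar.

\vskip 3mm
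Let us say that a subspace of $\End(V)$ is \textbf{strictly triangularizable} when it is included in $\calN_\calF$ for some flag $\calF$. The \textbf{defect} $\delta(\calV)$ is the least codimension in $\calV$ of a strictly triangularizable subspace. It is a linear analogue of the least number of arcs that must be removed from a directed graph to make it acyclic; see \cite{LQWWZ} for correspondences of this kind.

Assume that $d:=\lfloor k/2\rfloor\geq1$ divides $n$, and let $\calV$ consist of all the block-diagonal matrices with $n/d$ blocks of size $d$. By the Amitsur--Levitzki theorem \cite{AL}, $\Mat_d(\F)$ satisfies an identity of degree $2d$, so $\calV$ satisfies one of degree $k$. A strictly triangularizable subspace of $\calV$ induces a space of dimension at most $\binom d2$ on each block. Hence,
\begin{equation}\label{ALexample}
\delta(\calV)\geq\frac{(d+1)\,n}{2}\geq\frac{(k+1)\,n}{4}.
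\end{equation}

\subsection{Main results: spaces with a polynomial identity}

\begin{theo}[Main theorem]\label{main}
Let $\F$ be an arbitrary field, and $\calV$ be a linear subspace of $\End(V)$ that satisfies an identity of degree $k\geq1$. Then there is a $k$-step flag $\calF$ of $V$ such that
$$\dim\calV-\dim(\calV\cap\calN_\calF)\leq\sum_{i=1}^{k-1}\dim F_i\leq(k-1)\,n.$$
\end{theo}

Thus, after a loss of at most $(k-1)n$ dimensions, every identity of degree $k$ becomes the identity $X_1X_2\cdots X_k$. By \eqref{ALexample}, the bound is optimal up to a factor of $4$, and it is attained for $k=2$. For $p=X^k$, we obtain a Nagata--Higman theorem for linear spaces that holds in every characteristic and keeps the exponent $k$. We also get, for all $n$ and $k$,
\begin{equation}\label{rough}
\dim\calV\leq q_k(n)+(k-1)\,n.
\end{equation}

For large $n$, the other two questions have an exact answer.

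\begin{theo}\label{stability}
For every $k\geq2$, there is an integer $n_0$ with the following property. Let $\F$ be an arbitrary field, assume that $n\geq n_0$, and let $\calV$ be a linear subspace of $\End(V)$ that satisfies an identity of degree $k$. If
$$\dim\calV\geq t_k(n)-\frac{n}{2k},$$
then $\calV\subset\calT_{\calF,\F^k}$ for some $k$-step flag $\calF$ of $V$.
\end{theo}

\begin{theo}\label{exact}
Let $\F$ be an arbitrary field and $p\in\F\langle X_1,\dots,X_m\rangle$ be non-zero and homogeneous of degree $k\geq2$. Assume that $n$ is large enough with respect to $k$ and $m$.
\begin{enumerate}[(a)]
\item The greatest dimension of a linear subspace of $\End(V)$ that satisfies $p$ is $t_k(n)+a(p)$.
\item The subspaces with that dimension that satisfy $p$ are the spaces $\calT_{\calF,H}$, where $\calF$ is a balanced $k$-step flag and $H$ is $p$-admissible with dimension $a(p)$.
\end{enumerate}
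\end{theo}

In particular, the bound of \cite{SBWZ} holds for linear spaces when $n$ is large, and an Engel identity is enough for it. Unlike the classical results on particular identities, Theorem \ref{exact} says nothing about small values of $n$.

\subsection{Main results: nilpotent spaces}

If $u^k=0$ for all $u\in\calV$, then $\delta(\calV)\leq(k-1)n$ by Theorem \ref{main}. This is of no use when $k$ is close to $n$. In that range a different method gives the following bound.

\begin{theo}\label{upper}
Let $\calV$ be a linear subspace of $\End(V)$ that satisfies the identity $X^k$, and assume that $|\F|\geq k$. Then $\delta(\calV)\leq2\,n^{5/3}$.
\end{theo}

The next result shows that a linear bound is the best possible for each fixed $k\geq3$, and that no linear bound holds for all nilpotent spaces.

\begin{theo}\label{lower}
Let $\F$ be an arbitrary field, and assume that $3\leq k\leq n/2$. Then there is a linear subspace $\calV$ of $\End(V)$ that satisfies the identity $X^k$ and for which
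$$\delta(\calV)\geq\frac1{48}\,n\log_2k.$$
\end{theo}

We have not been able to close the gap between these two theorems. We expect the lower bound to have the right order.

\begin{conj}
Nilpotent linear subspaces of $\Mat_n(\F)$ have defect $O(n\log n)$.
\end{conj}

\subsection{Strategy, and structure of the article}

Section \ref{prelim} contains three elementary lemmas. The rest of the article proceeds as follows.
\begin{itemize}
\item Theorem \ref{main} is proved in Section \ref{mainsection}. We lower the degree of the identity by one on a subspace of $V$, which gains one dimension for each dimension that is lost in $\calV$. The way this subspace grows recalls the Wong sequences of \cite{IKQS}, and the induction on $k$ is parallel to the proof of Tur\'an's theorem by Erd\H{o}s \cite{Erd}.
\item Theorems \ref{stability} and \ref{exact} are proved in Section \ref{maxsection}, following the pattern of the stability method of extremal graph theory \cite{Sim}. For a large space, we first replace the codimension $(k-1)n$ with a constant, and then we locate the remaining elements.
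\item Theorem \ref{upper} is proved in Section \ref{uppersection} by intersection theory, and Theorem \ref{lower} in Section \ref{lowersection} by a construction with endomorphisms that are alternating for an alternating form.
\item Section \ref{structuredsection} transfers the bounds on the defect to the setting of \cite{dSP1}.
\end{itemize}

\section{Preliminary results}\label{prelim}

For $x\in V$, we write $\calV x:=\{u(x)\mid u\in\calV\}$. If a subspace $S$ is stable under every element of $\calV$, we denote by $\calV_{|S}\subset\End(S)$ the space of the induced endomorphisms.

\subsection{Linearization}

A polynomial is \textbf{multilinear of degree $k$} when it is a linear combination of the monomials $X_{\sigma(1)}\cdots X_{\sigma(k)}$, with $\sigma\in\mathfrak S_k$. The following lemma is classical. We recall its proof to make it clear that nothing is required of the field.

\begin{lemma}\label{linearization}
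A linear subspace of $\End(V)$ that satisfies an identity of degree $k\geq1$ satisfies a multilinear identity of degree $k$.
\end{lemma}

\begin{proof}
Let $X_{i_1}\cdots X_{i_k}$ have a non-zero coefficient $c$ in the identity $p$. For $I\subset\lcro1,k\rcro$, let $p_I(Y_1,\dots,Y_k)$ be obtained by replacing each $X_j$ with the sum of the $Y_s$ for which $s\in I$ and $i_s=j$. The polynomial $\sum_I(-1)^{k-|I|}p_I$ vanishes on the given space. It consists of those terms of $p_{\lcro1,k\rcro}$ that involve all the variables, so it is multilinear of degree $k$. Its coefficient on $Y_1\cdots Y_k$ is $c$.
\end{proof}

Sorting the monomials by their last letter, we write every multilinear polynomial of degree $k\geq2$ as
\begin{equation}\label{split}
f=\sum_{i=1}^kf_i\,X_i,
\end{equation}
where $f_i$ is multilinear in the $k-1$ variables other than $X_i$. If $f\neq0$, then some $f_i$ is non-zero.

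\subsection{Evaluation maps}

For a subset $X$ of $V$ and $x\in X$, denote by $T_xX$ the common kernel of the differentials at $x$ of the polynomials that vanish on $X$. If $\F$ is infinite then $T_xV=V$. If $\F$ is algebraically closed and $X$ is closed and irreducible, then $\dim T_xX\geq\dim X$. The next lemma is a standard variant of an argument of Flanders \cite{Fla}.

\begin{lemma}\label{tangent}
Let $\calV$ be a linear subspace of $\End(V)$, and let $x\in X$ be such that $\dim\calV z\leq\dim\calV x$ for all $z\in X$. If $u\in\calV$ and $u(x)=0$, then $u(T_xX)\subset\calV x$.
\end{lemma}

\begin{proof}
Choose $u_1,\dots,u_r$ in $\calV$ whose values at $x$ form a basis of $\calV x$. The polynomial map $z\mapsto u_1(z)\wedge\cdots\wedge u_r(z)\wedge u(z)$ vanishes on $X$. Since $u(x)=0$, its differential at $x$ is $y\mapsto u_1(x)\wedge\cdots\wedge u_r(x)\wedge u(y)$.
\end{proof}

\begin{lemma}\label{evaluation}
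Let $E$ and $S$ be finite-dimensional vector spaces, $\calZ$ be a subspace of codimension $\gamma$ in $\Hom(E,S)$, and $m\in\lcro1,\dim E\rcro$. Then there are vectors $y_1,\dots,y_m$ of $E$ such that the range of $z\in\calZ\mapsto(z(y_1),\dots,z(y_m))$ has codimension at most $2m\gamma/\dim E$ in $S^m$.
\end{lemma}

\begin{proof}
Extract $g:=\lfloor(\dim E)/m\rfloor$ disjoint $m$-tuples from a basis of $E$. The sum of the $g$ corresponding codimensions is at most $\gamma$, and $g\geq(\dim E)/(2m)$.
\end{proof}

\section{Proof of the main theorem}\label{mainsection}

Here, $\F$ is an arbitrary field.

\begin{prop}\label{reduction}
Let $\calV$ be a linear subspace of $\End(V)$ that satisfies a multilinear identity $f$ of degree $k\geq2$. Then there are linear subspaces $\calW\subset\calV$ and $S\subset V$ such that:
\begin{enumerate}[(i)]
\item $\dim\calV-\dim\calW\leq\dim S$;
\item for each polynomial $f_i$ in \eqref{split}, all the values of $f_i$ on $\calW^{k-1}$ vanish on $S$;
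\item every element of $\calW$ has its range included in $S$.
\end{enumerate}
\end{prop}

\begin{proof}
The pair $(\calV,\{0\})$ satisfies (i) and (ii). Among the pairs $(\calW,S)$ that satisfy these two conditions, take one for which $\dim S$ is maximal. Assume that (iii) fails, and choose $x\in V$ such that $\calW x\not\subset S$. Set
$$\calW':=\{u\in\calW:\ u(x)\in S\}\qquad\text{and}\qquad S':=S+\calW x.$$
Evaluation at $x$ induces an isomorphism from $\calW/\calW'$ to $S'/S$. Hence, $(\calW',S')$ satisfies (i).

Fix $i\in\lcro1,k\rcro$ and elements $u_j\in\calW'$ for $j\neq i$. For every $u_i\in\calW$, we have
$$0=f(u_1,\dots,u_k)(x)=\sum_{j=1}^kf_j\bigl((u_l)_{l\neq j}\bigr)\bigl(u_j(x)\bigr).$$
If $j\neq i$, then $u_j(x)\in S$ and all the arguments of $f_j$ lie in $\calW$, so the $j$-th term is zero by (ii). Therefore the $i$-th term is zero. As $u_i$ is arbitrary in $\calW$, the endomorphism $f_i((u_l)_{l\neq i})$ vanishes on $\calW x$. It also vanishes on $S$. Thus $(\calW',S')$ satisfies (ii), which contradicts the maximality of $\dim S$.
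\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{linearization}, we can assume that the identity is multilinear. We use induction on $k$. If $k=1$ then $\calV=\{0\}$. If $k\geq2$, take $\calW$ and $S$ as in Proposition \ref{reduction}. The space $\calW_{|S}$ satisfies a multilinear identity of degree $k-1$. By induction, there is a $(k-1)$-step flag $(F_0,\dots,F_{k-1})$ of $S$ such that the elements $u\in\calW$ with $u(F_i)\subset F_{i-1}$ for all $i\in\lcro1,k-1\rcro$ form a subspace of codimension at most $\sum_{i=1}^{k-2}\dim F_i$ in $\calW$. Set $F_k:=V$. By (iii), that subspace is included in $\calN_\calF$. By (i), its codimension in $\calV$ is at most $\sum_{i=1}^{k-1}\dim F_i$.
\end{proof}

\section{Spaces with the maximal dimension}\label{maxsection}

\subsection{A bounded codimension for large spaces}

\begin{prop}\label{bounded}
For all $k\geq1$ and $C\geq0$, there is a constant $C'$ with the following property. Assume that $\F$ is infinite, and let $\calV$ be a linear subspace of $\End(V)$ that satisfies a multilinear identity $f$ of degree $k$, with $\dim\calV\geq q_k(n)-Cn$. Then $\calV\cap\calN_\calF$ has codimension at most $C'$ in $\calV$ for some $k$-step flag $\calF$.
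\end{prop}

We prove this by induction on $k$, the case $k=1$ being obvious. Let $k\geq2$. In this subsection, the constants that are implied by the notation $O(\cdot)$ depend only on $k$ and $C$. Since $\dim\calV\leq n^2$, we can assume that $n$ is large with respect to $k$ and $C$.

Let us call $(\calU,S)$ a \textbf{reducing pair} when $\calU$ is a subspace of $\calV$, all its elements have their range in the subspace $S$ of $V$, and $\calU_{|S}$ satisfies a multilinear identity of degree $k-1$.

\begin{claim}\label{count}
Let $(\calU,S)$ be a reducing pair in which $\calU$ has codimension $O(n)$ in $\calV$. Set $s:=\dim S$ and $\calZ:=\{z\in\calU:\ z(S)=\{0\}\}$. Then:
\begin{enumerate}[(a)]
\item $n-s=n/k+O(\sqrt n)$;
\item $\calZ$, seen as a subspace of $\Hom(V/S,S)$, has codimension $O(n)$;
\item $\dim\calU_{|S}\geq q_{k-1}(s)-O(n)$.
\end{enumerate}
\end{claim}

\begin{proof}
We have $\dim\calU=\dim\calZ+\dim\calU_{|S}$, and hence
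$$q_k(n)-\dim\calU=\frac{k}{2(k-1)}\Bigl(n-s-\frac nk\Bigr)^2+\bigl(s(n-s)-\dim\calZ\bigr)+\bigl(q_{k-1}(s)-\dim\calU_{|S}\bigr).$$
The left-hand side is at most $O(n)$. On the right-hand side, the first two terms are non-negative, and the third one is at least $-(k-2)n$ by \eqref{rough}. So each one of the three terms is at most $O(n)$.
\end{proof}

Denote by $d_m$ the greatest rank of $u\in\calV\mapsto(u(x_1),\dots,u(x_m))$, for $x_1,\dots,x_m$ in $V$. Set $d_0:=0$ and $r_m:=d_m-d_{m-1}$. Given $(x_1,\dots,x_M)\in V^M$ and $I\subset\lcro1,M\rcro$, put
$$\calV_I:=\{u\in\calV:\ \forall i\in I,\ u(x_i)=0\},$$
and let $S_I$ be the sum of the ranges of the elements of $\calV_I$. We call the tuple \textbf{generic} when $\calV_I$ has codimension $d_{|I|}$ in $\calV$ for every $I$. As $\F$ is infinite, the generic tuples form a non-empty Zariski-open subset of $V^M$.

Take a generic tuple, and let $i\notin I$. Then $\dim\calV_Ix_i=r_{|I|+1}\geq\dim\calV_Iy$ for all $y\in V$. Lemma \ref{tangent} yields
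\begin{equation}\label{ranges}
S_{I\cup\{i\}}\subset\calV_Ix_i\subset\calV x_i.
\end{equation}
It follows that, for every non-empty proper subset $I$ of $\lcro1,M\rcro$,
\begin{equation}\label{sandwich}
r_{|I|+1}\leq\dim S_I\leq r_{|I|}.
\end{equation}
In particular, the sequence $(r_m)$ is non-increasing. Next, apply \eqref{split} to the vector $x_i$, with the $l$-th argument arbitrary in $\calV$ and the others in $\calV_{\{i\}}$. This shows that, for every $l$, the values of $f_l$ on $\calV_{\{i\}}$ vanish on $\calV x_i$. By \eqref{ranges}, the pair $(\calV_{\{i\}},\calV x_i)$ is reducing, and so is $(\calV_I,S_I)$ for every non-empty $I$.

\begin{claim}\label{plateau}
There is a positive integer $j=O(1)$ such that $r_j=r_{2j+1}=r_1-O(1)$.
\end{claim}

\begin{proof}
Apply Claim \ref{count} to $(\calV_{\{1\}},\calV x_1)$, for which $s=r_1$, and then apply Lemma \ref{evaluation} to the resulting space $\calZ$. This gives an integer $C_0=O(1)$ such that $d_m\geq m(r_1-C_0)$ for all $m\leq n-r_1$. Since $d_{2m}\leq mr_1+mr_m$, we get $r_m\geq r_1-2C_0$ whenever $2m\leq n-r_1$. As $n$ is large, this applies to the first $2C_0+2$ terms of the non-increasing sequence of integers $r_1,r_3,r_7,r_{15},\dots$. Two consecutive ones are therefore equal.
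\end{proof}

Take a generic tuple $(x_1,\dots,x_{2j+1})$, and set $I:=\lcro1,j\rcro$ and $J:=\lcro j+1,2j\rcro$. The spaces
$$S:=S_I\qquad\text{and}\qquad\calZ:=\{z\in\calV_I:\ z(S)=\{0\}\}$$
depend only on $x_1,\dots,x_j$. By Claim \ref{count} and Lemma \ref{evaluation}, evaluation at some $j$-tuple has rank at least $j\dim S-O(1)$ on $\calZ$. This is a Zariski-open condition on the $j$-tuple. Hence, we can modify $x_{j+1},\dots,x_{2j+1}$ so that $(x_i)_{i\in J}$ has this property while the whole tuple remains generic.

We have $S_{I\cup J}\subset S_I\cap S_J$. As $r_j=r_{2j+1}$, it follows from \eqref{sandwich} that $S_J=S_I=S$ and that $s:=\dim S$ equals $r_j$. Set
$$\calU:=\calV_J+\calZ.$$
The codimension of $\calU$ in $\calV$ is at most
$$d_j-js+O(1)\leq j(r_1-r_j)+O(1)=O(1).$$
All the elements of $\calU$ have their range in $S$, and $\calU_{|S}=(\calV_J)_{|S}$. Thus $(\calU,S)$ is a reducing pair. By Claim \ref{count}, we have $n=O(s)$ and $\dim\calU_{|S}\geq q_{k-1}(s)-O(s)$. The induction hypothesis gives a $(k-1)$-step flag $\calF'$ of $S$ such that $\calU_{|S}\cap\calN_{\calF'}$ has codimension $O(1)$ in $\calU_{|S}$. Appending $V$ to $\calF'$ gives the flag required in Proposition \ref{bounded}.

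\subsection{The remaining elements}

For a vector $y$ and a linear form $\psi$, denote by $y\otimes\psi$ the endomorphism $x\mapsto\psi(x)\,y$. The following lemma, which holds over every field, adapts the staircase argument of the theory of polynomial identities.

\begin{lemma}\label{staircase}
Let $\calV$ satisfy a multilinear identity $f$ of degree $k\geq2$, and let $\calF$ be a $k$-step flag. Assume that $\calW:=\calV\cap\calN_\calF$ has codimension $\gamma$ in $\calN_\calF$, and that all the block sizes are greater than $\gamma+k$. Then $\calV\subset\calT_{\calF,\F^k}$.
\end{lemma}

\begin{proof}
Let $z\in\calV$. It suffices to prove that $z(y)\in\F y+F_{i-1}$ for all $i$ and all $y\in F_i\smallsetminus F_{i-1}$: then $z$ stabilizes $\calF$ and acts by a scalar on each quotient. If this fails, there are an index $i$, a vector $y_i\in F_i\smallsetminus F_{i-1}$ and a linear form $\psi_i$ that vanishes on $\F y_i+F_{i-1}$, with $\psi_i(z(y_i))=1$.

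We construct, for $l\neq i$ in $\lcro1,k\rcro$, vectors $y_l\in F_l\smallsetminus F_{l-1}$ and linear forms $\psi_l$ that vanish on $F_{l-1}$, so that $u_l:=y_{l-1}\otimes\psi_l$ belongs to $\calW$ for all $l\in\lcro2,k\rcro$, and
\begin{equation}\label{dual}
\psi_a(y_b)=\begin{cases}1&\text{if $a=b\neq i$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
\begin{itemize}
\item Take $l=i+1,\dots,k$ in turn. Among the forms $\psi$ that vanish on $F_{l-1}$, those for which $y_{l-1}\otimes\psi\in\calW$ form a subspace of codimension at most $\gamma$. Their restrictions to $F_l$ form a space of dimension greater than $k$. We choose one of these forms $\psi_l$ whose restriction to $F_l$ is not a linear combination of those of $\psi_i,\dots,\psi_{l-1}$. Then we choose $y_l\in F_l$ annihilated by $\psi_i,\dots,\psi_{l-1}$, with $\psi_l(y_l)=1$.
\item Then take $l=i-1,\dots,1$ in turn. The vectors $y\in F_l$ for which $y\otimes\psi_{l+1}\in\calW$ form a subspace of codimension at most $\gamma$ in $F_l$, and we choose $y_l$ in it outside of $F_{l-1}$. The vectors $y_l,\dots,y_k$ are linearly independent modulo $F_{l-1}$. We choose $\psi_l$ that vanishes on $F_{l-1}$ and at $y_{l+1},\dots,y_k$, with $\psi_l(y_l)=1$.
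\end{itemize}

Let $w$ be the product of $z,u_2,\dots,u_k$ in some order. The scalar $\psi_1(w(y_k))$ is the product of $k-1$ factors of the form $\psi_a(y_b)$ and of one factor of the form $\psi_a(z(y_b))$, and every index occurs once as $a$ and once as $b$. By \eqref{dual}, it is zero unless the latter factor is $\psi_i(z(y_i))$ and $a=b$ in all the others. This happens only for
$$w=u_2\cdots u_i\,z\,u_{i+1}\cdots u_k,$$
and then $\psi_1(w(y_k))=1$. Substitute $z,u_2,\dots,u_k$ for the variables of $f$ in such a way that this product has a non-zero coefficient. The resulting value of $f$ is non-zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
By Lemma \ref{linearization}, we can assume that the identity is multilinear. Assume first that $\F$ is infinite, and let $\calF$ be given by Proposition \ref{bounded}, with $C=1$. Then $\calW:=\calV\cap\calN_\calF$ has dimension at least $t_k(n)-\frac{n}{2k}-O(1)$. Hence, its codimension $\gamma$ in $\calN_\calF$ is at most $\frac{n}{2k}+O(1)$, and by \eqref{dimN} all the block sizes equal $\frac nk+O(\sqrt n)$. For large $n$, Lemma \ref{staircase} applies.

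If $\F$ is finite, we apply the above to the space $\overline{\calV}$ obtained by extending the scalars to an algebraic closure. It satisfies the same multilinear identity. The resulting flag is determined by $\overline{\calV}$. Indeed, $\calW$ is the set of all nilpotent elements of $\overline{\calV}$. Moreover, $F_{i-1}=\sum_{u\in\calW}u(F_i)$ for all $i$, since a strict inclusion would give $\gamma\geq n_i$. So the flag is invariant under the Galois group. As $\F$ is perfect, it is defined over $\F$, and the conclusion follows.
\end{proof}

\subsection{Proof of Theorem \ref{exact}}

The spaces listed in point (b) satisfy $p$ and have dimension $t_k(n)+a(p)$. Conversely, let $\calV$ satisfy $p$, with $\dim\calV\geq t_k(n)$. Take the flag $\calF$ given by Theorem \ref{stability}. The space $\calW:=\calV\cap\calN_\calF$ has dimension at least $t_k(n)-k$. Hence, it has codimension at most $k$ in $\calN_\calF$, and the block sizes equal $\frac nk+O(1)$. Let $H\subset\F^k$ be the space of the tuples of scalars by which the elements of $\calV$ act on the quotients $F_i/F_{i-1}$. Then $\calV\subset\calT_{\calF,H}$, and both statements will follow if we prove that $H$ is $p$-admissible.

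Assume that it is not. Then there are a space $E$ with a $k$-step flag $\calF'$, elements $u_1,\dots,u_m$ of $\calT_{\calF',H}$ and a vector $x\in E$ such that $p(u_1,\dots,u_m)(x)\neq0$. Split the flag as $E=E_1\oplus\cdots\oplus E_k$, with projections $\pi_i$. Each $u_j$ is the sum of a linear combination of the $\pi_i$ and of some $v_j\in\calN_{\calF'}$. The algebra generated by the $\pi_i$ and the $v_j$ is spanned by the products $\pi_{i_0}v_{j_1}\pi_{i_1}\cdots v_{j_l}\pi_{i_l}$ with $l<k$. Replacing $E$ with the submodule generated by $x$, we can assume that $\dim E$ is bounded in terms of $k$ and $m$.

Split $\calF$ as $V=V_1\oplus\cdots\oplus V_k$. As $n$ is large, $V$ includes a direct sum of $k+1$ copies of $E$, in each of which $E_i$ is embedded in $V_i$ for all $i$. For each copy, consider the space of all linear maps $E\to V$ that send $E_i$ into $F_{i-1}$ for all $i$. By restriction, $\calN_\calF$ maps onto the product of these $k+1$ spaces. Since $\calW$ has codimension at most $k$ in $\calN_\calF$, it maps onto one of them. We identify $E$ with the corresponding copy.

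For each $j$, choose $u'_j\in\calV$ with the same tuple of scalars as $u_j$. The difference $u'_j-u_j$ sends $E_i$ into $F_{i-1}$ for all $i$. So, after adding an element of $\calW$ to $u'_j$, we can assume that $u'_j$ coincides with $u_j$ on $E$. Then $p(u'_1,\dots,u'_m)(x)\neq0$, a contradiction. This proves Theorem \ref{exact}.

\section{Nilpotent spaces: the upper bound}\label{uppersection}

\subsection{Vectors with a small orbit}

In a nilpotent space $\calV$, no non-zero vector $x$ belongs to $\calV x$. Over an algebraically closed field, this forces $\dim\calV x$ to drop on large subvarieties. The argument below is an elementary form of the fact that a section of an ample vector bundle has a zero when the rank does not exceed the dimension of the base.

\begin{lemma}\label{drop}
Assume that $\F$ is algebraically closed, and let $\calV$ be a nilpotent linear subspace of $\End(V)$. Let $j\geq1$ be such that $\binom j2<n$. Then there is an irreducible closed cone $X\subset V$ of codimension at most $\binom j2$ such that $\dim\calV x\leq n-j$ for all $x\in X$.
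\end{lemma}

\begin{proof}
For $j=1$, take $X=V$. Assume that $X$ has been found for $j$, and that $\binom{j+1}2<n$, so that $\dim X>j$. Consider the closed cone
$$Y:=\{x\in X:\ \dim\calV x<n-j\}.$$
It suffices to prove that $\dim Y\geq\dim X-j$, and to take a component of $Y$ with the greatest dimension.

Assume the contrary. By cutting $\Pgros(X)$ with general hyperplanes, we find an irreducible closed subvariety $Z\subset\Pgros(X)$ of dimension $j$ that does not meet $\Pgros(Y)$. For $[z]\in Z$, the spaces $\F z\times\calV z$ have constant dimension $n-j+1$, so they form a subbundle of $Z\times(V\times V)$. Let $B$ be its image in $V\times V$. Then $B$ is irreducible, and it is closed because $Z$ is projective. A point $(x,y)\in B$ with $x\neq0$ has only one preimage, whence $\dim B=n+1$.

The diagonal of $V\times V$ has codimension $n$ and meets $B$ at the origin. Hence, it meets $B$ at some point $(x,x)$ with $x\neq0$. Then $x\in\calV x$, which contradicts nilpotency.
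\end{proof}

\subsection{Proof of Theorem \ref{upper}}

For a subspace $\Phi$ of $V^\star$, let $R(\Phi)\subset\calV^\star$ be spanned by the forms $u\mapsto\varphi(u(x))$, with $\varphi\in\Phi$ and $x\in V$. Its dimension is the codimension in $\calV$ of the space of the elements whose range is annihilated by $\Phi$.

\begin{lemma}\label{rows}
Under the assumptions of Theorem \ref{upper}, and if $n\geq1$, there is a non-zero subspace $\Phi$ of $V^\star$ such that $\dim R(\Phi)\leq2n^{2/3}\dim\Phi$.
\end{lemma}

\begin{proof}
Assume first that $\F$ is algebraically closed. Set $j:=\lceil n^{1/3}\rceil$, so that $\binom j2<n^{2/3}$. Take $X$ as in Lemma \ref{drop}, and $x\in X$ for which $\dim\calV x$ is maximal. Choose a $j$-dimensional space $\Phi$ of linear forms that vanish on $\calV x$, and a complementary subspace $N$ of $T_xX$ in $V$. The conditions that $u(x)=0$ and that $\Phi$ annihilates $u(N)$ define a subspace of codimension at most $n+j\binom j2\leq2n^{2/3}j$ in $\calV$. By Lemma \ref{tangent}, the range of each one of its elements is annihilated by $\Phi$, as required.

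In the general case, a homogeneous polynomial of degree $k\leq|\F|$ that vanishes at all the points over $\F$ is zero. Hence, $\calV$ remains nilpotent under every extension of scalars. By the first part, there are a finite extension $\K$ of $\F$ and a non-zero $\K$-subspace $\Phi\subset V^\star\otimes\K$ such that $\Psi:=R(\Phi)\subset\calV^\star\otimes\K$ satisfies $\dim_\F\Psi\leq2n^{2/3}\dim_\F\Phi$.

Let $(\lambda_1,\dots,\lambda_d)$ be a basis of $\K$ over $\F$. Let $\Phi_i\subset V^\star$ consist of the coefficients on $\lambda_i$ of those elements of $\Phi$ whose coefficients on $\lambda_{i+1},\dots,\lambda_d$ are zero. Define $\Psi_i\subset\calV^\star$ likewise. Then $R(\Phi_i)\subset\Psi_i$, and
$$\sum_i\dim\Phi_i=\dim_\F\Phi,\qquad\sum_i\dim\Psi_i=\dim_\F\Psi.$$
So one of the spaces $\Phi_i$ has the required property.
\end{proof}

We conclude by induction on $n$. Take $\Phi$ as in Lemma \ref{rows}, let $S$ be the common kernel of its elements, and let $\calW$ consist of the elements of $\calV$ whose range lies in $S$. A subspace of $\calW$ is strictly triangularizable as soon as the space that it induces on $S$ is. Therefore,
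$$\delta(\calV)\leq2n^{2/3}(n-\dim S)+\delta(\calW_{|S})\leq2n^{2/3}(n-\dim S)+2(\dim S)^{5/3}\leq2n^{5/3}.$$

\section{Nilpotent spaces: the lower bound}\label{lowersection}

\subsection{The construction}

Our spaces are modelled on graphs with a unique perfect matching, which are built up recursively along bridges according to a theorem of Kotzig \cite{Kot}. Given an alternating form $b$, we use the alternating tensors of \cite{dSP1}:
$$x\wedge_by:\ z\mapsto b(y,z)\,x-b(x,z)\,y.$$

Fix $m\geq0$, and let $W$ be the set of the non-empty words of length at most $m$ in the letters $0$ and $1$. For $t\in W$, denote by $\bar t$ the word obtained by changing the last letter of $t$. Two words are \textbf{comparable} when one is a prefix of the other. We define a symplectic space $(V_m,b)$ as the orthogonal direct sum of two spaces $L$ and $G$.
\begin{itemize}
\item The space $L$ is an orthogonal direct sum of symplectic planes, one for each word of length $m$. For $t\in W$, let $L_t$ be the sum of the planes whose word begins with $t$. Then $\dim L_t=2^{m-|t|+1}$, and $L_r$ is orthogonal to $L_t$ unless $r$ and $t$ are comparable.
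\item The space $G$ has a basis $(g_t)_{t\in W}$, with $b(g_t,g_r)=0$ for $r\neq\bar t$ and $b(g_t,g_{\bar t})=\varepsilon_t$. Here $\varepsilon_t=1$ if $t$ ends with $0$, and $\varepsilon_t=-1$ otherwise.
\end{itemize}
Thus $\dim V_m=2^{m+2}-2$. Let $\calV_m$ be the space of all the endomorphisms
$$u=\sum_{t\in W}g_t\wedge_ba_t,\qquad\text{with $a_t\in L_t$ for all $t\in W$.}$$
For such an endomorphism,
\begin{equation}\label{action}
u(g_{\bar t})=-\varepsilon_t\,a_t\qquad\text{and}\qquad\forall x\in L,\quad u(x)=\sum_{r\in W}b(a_r,x)\,g_r.
\end{equation}
In particular, $u$ determines the vectors $a_t$, which we denote by $a_t(u)$.

\begin{lemma}
The space $\calV_m$ satisfies the identity $X^{k_m}$, where $k_m:=2^{m+1}-1$.
\end{lemma}

\begin{proof}
We have $\calV_0=\{0\}$. Let $m\geq1$, and set $k:=k_{m-1}$. Sorting the words by their first letter, we see that $V_m$ is the orthogonal direct sum of $\Vect(g_0,g_1)$ and of two copies $E_0\supset L_0$ and $E_1\supset L_1$ of $V_{m-1}$. Every $u\in\calV_m$ reads
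$$u=v_0+v_1+g_0\wedge_ba_0+g_1\wedge_ba_1,$$
where $v_i$ acts on $E_i$ as an element of $\calV_{m-1}$ and vanishes on $E_i^\perp$. By induction, $v_i^k=0$.

As $v_0$ is a sum of alternating tensors, we have $b(x,v_0(x))=0$ and $b(v_0(x),y)=b(x,v_0(y))$ for all $x,y$. Since $b$ is alternating, it follows that $b(a_0,v_0^j(a_0))=0$ for all $j\geq0$. Now $u(g_1)=-a_0$, and $u(x)=v_0(x)+b(a_0,x)\,g_0$ for all $x\in E_0$. Hence $u^{j+1}(g_1)=-v_0^j(a_0)$ for all $j\geq0$, and $u^{k+1}(g_1)=0$. Likewise $u^{k+1}(g_0)=0$.

For $x\in E_0$, the vector $u^k(x)=u^k(x)-v_0^k(x)$ is a linear combination of the vectors $u^j(g_0)$, whence $u^{2k+1}(x)=0$. The same holds on $E_1$, and $2k+1=k_m$.
\end{proof}

\subsection{The defect}

\begin{lemma}
We have $\delta(\calV_m)\geq m\,2^{m-1}$.
\end{lemma}

\begin{proof}
For $t\in W$, consider the alternating form $\omega_t(u,u'):=b(a_t(u),a_t(u'))$ on $\calV_m$. Let $u_1,u_2,u_3,u_4$ belong to $\calV_m$. By \eqref{action}, the product $u_1u_2u_3u_4$ stabilizes $G$, and its trace on $G$ equals
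$$\sum_{(r,t)\in W^2}\varepsilon_t\,\varepsilon_{\bar r}\;b\bigl(a_r(u_1),a_t(u_2)\bigr)\;b\bigl(a_{\bar t}(u_3),a_{\bar r}(u_4)\bigr).$$
In a non-zero term, $r$ is comparable with $t$, and $\bar r$ with $\bar t$. If $r$ were a proper prefix of $t$, it would be a prefix of $\bar t$, and $\bar r$ would not be comparable with $\bar t$. Symmetrically, $t$ is not a proper prefix of $r$. Hence $r=t$, and the trace equals
\begin{equation}\label{trace}
-\sum_{t\in W}\omega_t(u_1,u_2)\,\omega_{\bar t}(u_3,u_4).
\end{equation}

Let $\calW$ be a strictly triangularizable subspace of $\calV_m$. Extending the scalars, we can assume that $\F$ is infinite. Products of elements of $\calW$ are nilpotent, so \eqref{trace} vanishes on $\calW^4$. Thus the subspace $P$ of $\F^W$ spanned by the vectors $(\omega_t(u,u'))_{t\in W}$, with $u,u'$ in $\calW$, is totally singular for the bilinear form $(\alpha,\beta)\mapsto\sum_t\alpha_t\beta_{\bar t}$. In particular, $P$ never contains both standard basis vectors with indices $t$ and $\bar t$.

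Let $\Lambda$ be the space of all $\lambda\in\F^W$ such that $\sum_t\lambda_t\alpha_t=0$ for all $\alpha\in P$. By the above, for each $t$ the equations $\lambda_t=\lambda_{\bar t}=0$ define a proper subspace of $\Lambda$. Choose $\lambda\in\Lambda$ outside of all these subspaces. The form $\sum_t\lambda_t\omega_t$ vanishes on $\calW^2$. On $\calV_m\simeq\bigoplus_tL_t$, its rank is
$$\sum_{t:\ \lambda_t\neq0}\dim L_t\;\geq\;\sum_{l=1}^m2^{l-1}\,2^{m-l+1}=m\,2^m.$$
The codimension of a totally singular subspace is at least half the rank, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $m\geq1$ be the greatest integer such that $k_m\leq k$. Then $\log_2k\leq m+2\leq3m$ and $\dim V_m=2k_m\leq n$. Let $\calV$ be the block-diagonal sum of $g:=\lfloor n/(2k_m)\rfloor\geq n/2^{m+3}$ independent copies of $\calV_m$ and of a zero block. It satisfies $X^k$. A strictly triangularizable subspace of $\calV$ is included in the direct sum of the spaces that it induces on the blocks, and these are strictly triangularizable. Hence,
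$$\delta(\calV)\geq g\,m\,2^{m-1}\geq\frac{mn}{16}\geq\frac{n\log_2k}{48}.$$
\end{proof}

\section{The structured version}\label{structuredsection}

Let $b$ be a non-degenerate symmetric, alternating or Hermitian form on $V$, with Witt index $\nu$. We use the terminology of \cite{dSP1}. An endomorphism $u$ is $b$-symmetric, $b$-alternating or $b$-Hermitian when the form $(x,y)\mapsto b(x,u(y))$ is of the corresponding kind. In each case there is a sign such that
\begin{equation}\label{adjoint}
\forall(x,y)\in V^2,\quad b(u(x),y)=\pm\,b(x,u(y)).
\end{equation}
A \textbf{maximal partially complete $b$-singular flag} is a chain $F_0\subset\cdots\subset F_\nu$ of totally singular subspaces with $\dim F_i=i$.

\begin{lemma}\label{singularflag}
Let $\calW$ be a set of endomorphisms that satisfy \eqref{adjoint}, and assume that all long enough products of elements of $\calW$ are zero. Then $\calW$ stabilizes a maximal partially complete $b$-singular flag.
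\end{lemma}

\begin{proof}
We use induction on $n$, and we can assume that $\calW$ contains a non-zero element. Choose a non-zero vector $x=u_1\cdots u_r(y)$, with $u_1,\dots,u_r$ in $\calW$ and $r\geq1$ maximal. Every $u\in\calW$ annihilates $x$, so its range lies in $\{x\}^\perp$ by \eqref{adjoint}. In particular $b(x,x)=0$. The form induced by $b$ on $\{x\}^\perp/\F x$ is non-degenerate with Witt index $\nu-1$. We apply the induction hypothesis to the endomorphisms induced on this quotient, and we take the inverse image of the resulting flag.
\end{proof}

\begin{theo}
Let $b$ be a non-degenerate symmetric or alternating form on $V$, over an arbitrary field. Let $\calV$ be a linear space of $b$-symmetric endomorphisms, or of $b$-alternating ones, that satisfies an identity of degree $k$. Then some subspace of codimension at most $(k-1)n$ in $\calV$ consists of nilpotent endomorphisms that stabilize a common maximal partially complete $b$-singular flag. If the identity is $X^k$ and $|\F|\geq k$, the bound $(k-1)n$ can be replaced with $2n^{5/3}$.
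\end{theo}

\begin{proof}
Apply Lemma \ref{singularflag} to the subspace given by Theorem \ref{main} or Theorem \ref{upper}.
\end{proof}

If $b$ is Hermitian for a non-identity involution with fixed field $\K$, the same proof applies to $\K$-linear spaces of $b$-Hermitian endomorphisms and to identities with coefficients in $\K$. One regards $V$ as a vector space over $\K$, so that $n$ is replaced with $2n$ and $|\F|$ with $|\K|$.

The lower bounds also carry over. For signs $\varepsilon$ and $\eta$, equip $V\times V^\star$ with the form $b((x,\varphi),(y,\psi)):=\varphi(y)+\varepsilon\,\psi(x)$, and attach to $u\in\End(V)$ the endomorphism $(x,\varphi)\mapsto(u(x),\eta\,\varphi\circ u)$. It is $b$-symmetric if $\eta=\varepsilon$ and $b$-alternating if $\eta=-\varepsilon$. This linear embedding preserves the identity $X^k$ and does not decrease the defect. By Theorem \ref{lower}, nilpotent spaces with a defect of order at least $n\log n$ exist in each of the four bilinear cases of the structured Gerstenhaber problem.

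\end{document}
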